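\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{A short proof of universality for transversal Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowtell, Morris, Pehova and Staden proved that if $G_1,\ldots,G_n$ are graphs on the same $n$ vertices, each of minimum degree at least $(1/2+o(1))n$, then some Hamilton cycle has its $i$-th edge in $G_i$ for every $i$. We give a short proof which uses two averaging arguments and no outside result other than Hoeffding's inequality. It shows that minimum degree $n/2+n^{7/8}$ suffices when $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

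By a theorem of Dirac~\cite{dirac}, every graph on $n\ge 3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. This note concerns a version of that theorem in which each edge of the cycle must be taken from its own prescribed host graph.

\subsection{Transversal and pattern embedding}

Let $\bG=\{G_1,\ldots,G_m\}$ be a collection of graphs on one vertex set of size $n$, and write $\delta(\bG)$ for the least of their minimum degrees. We regard the edges of $G_i$ as having colour $i$. Joos and Kim~\cite{jooskim} showed that if $m=n$ and $\delta(\bG)\ge n/2$, then there is a \emph{transversal} Hamilton cycle, one which uses each colour once. Their theorem gives no control over the order of the colours.

In a \emph{pattern} problem the colour of every edge is specified in advance. Montgomery, M\"uyesser and Pehova~\cite{mmp} obtained results of this kind for factors. For Hamilton cycles, Bowtell, Morris, Pehova and Staden~\cite{bmps} proved the following.

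\begin{theo}[\cite{bmps}]\label{thm:general}
Let $\alpha>0$ and let $n$ be sufficiently large in terms of $\alpha$. If $\bG=\{G_1,\ldots,G_m\}$ is any collection of graphs on the same $n$ vertices with $\delta(\bG)\ge(1/2+\alpha)n$, then for each $\chi:[n]\to[m]$ there is a Hamilton cycle $e_1\ldots e_n$ with $e_i\in G_{\chi(i)}$ for all $i\in[n]$.
\end{theo}

Their proof builds an absorber from gadgets arranged along a robustly matchable bipartite graph of Montgomery~\cite{mont}. It covers most of the other vertices by short paths, using a random process analysed by the nibble method, and joins these paths through a reservoir. Heath, Hyde, Morrison and Ogden~\cite{hhmo} followed the same scheme for powers of Hamilton cycles. Christoph, Martinsson and Milojevi\'c~\cite{cmm} proved an analogue for collections of random graphs by other methods.

\subsection{Main result}

We give a short proof of Theorem~\ref{thm:general}, which also yields an explicit error term.

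\begin{theo}\label{thm:main}
Let $n$ be sufficiently large, and let $\bG=(G_1,\ldots,G_n)$ be graphs on a set $V$ of $n$ vertices with $\delta(\bG)\ge n/2+n^{7/8}$. Then $V$ has an ordering $v_1,\ldots,v_n$ such that $v_iv_{i+1}\in G_i$ for all $i\in[n]$, where $v_{n+1}:=v_1$.
\end{theo}

To deduce Theorem~\ref{thm:general}, take $n\ge\alpha^{-8}$ and apply Theorem~\ref{thm:main} to $(G_{\chi(1)},\ldots,G_{\chi(n)})$.

\subsection{Proof strategy}

As in~\cite{bmps}, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}, so we need an absorbing path and an almost spanning structure. We obtain both differently.

The main point is that a single almost spanning path can be found by counting. We consider the pairs $(S,v)$ such that $S$ has a suitably coloured ordering ending at $v$, and show that the proportion of such pairs can barely decrease as $|S|$ grows. No short paths are needed, and hence no reservoir to join them. These pairs are the states of the dynamic programme of Bellman~\cite{bellman} and of Held and Karp~\cite{heldkarp}, and the comparison of consecutive levels resembles Sperner's double count~\cite{sperner}. Keeping the unused vertices uniformly distributed is also the idea behind the random process in~\cite{bmps}. We have not seen the counting argument itself elsewhere.

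We absorb by exchanging two vertices of the cycle, which moves no other vertex and so respects the pattern. Absorption by switching is due to B\"ottcher, Montgomery, Parczyk and Person~\cite{bmpp}. It was used for spanning trees in~\cite{bhkmpp,km} and for graphs of maximum degree two in~\cite{parczyk}, and our absorbing lemma is a coloured form of this device. It replaces both the gadgets and the template.

\subsection{Organisation}

Section~\ref{sec:notation} contains notation and the one inequality that we quote. The two lemmas are stated in Section~\ref{sec:lemmas}, combined in Section~\ref{sec:main}, and proved in Sections~\ref{sec:absorption} and~\ref{sec:path}. We close with some remarks in Section~\ref{sec:conclude}.

\section{Notation and preliminaries}\label{sec:notation}

We identify a graph with its set of edges. For an ordered collection $\bG=(G_1,\ldots,G_n)$, we write $N_i(v)$ for the neighbourhood of $v$ in $G_i$, and set $G_0:=G_n$. Logarithms are natural. We use the following case of Hoeffding's inequality for sampling without replacement.

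\begin{lemma}[{\cite[Theorems 1 and 4]{hoeffding}}]\label{lem:hoeffding}
Let $\eps>0$, let $X\subseteq V$ satisfy $|X|\ge(1/2+\eps)|V|$, and let $S$ be a uniformly random subset of $V$ of size $i$. Then $\Prob(|X\cap S|\le i/2)\le e^{-2\eps^2 i}$.
\end{lemma}

\section{Main lemmas and proof overview}\label{sec:lemmas}

Throughout this section, $\bG=(G_1,\ldots,G_n)$ is a collection of graphs on a set $V$ of $n\ge2$ vertices.

Suppose that $x,y,z$ occupy positions $t-1,t,t+1$ of a cyclic ordering of $V$, and that we wish to repair the two edges at $y$. We call any $(t,x,y,z)\in[n]\times V^3$ a \emph{task}. Given a path $v_1\ldots v_a$, we say that a position $s$ with $1<s<a$ \emph{serves} this task if
\begin{equation}\label{eq:serve}
xv_s\in G_{t-1},\qquad v_sz\in G_t,\qquad v_{s-1}y\in G_{s-1},\qquad yv_{s+1}\in G_s.
\end{equation}
In words, $v_s$ can take the place of $y$, and $y$ can take the place of $v_s$. Our first lemma gives a short path which serves every task many times.

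\begin{lemma}[Absorbing path]\label{lem:absorb}
Let $\alpha>0$ and $q\in\mathbb{N}$, and put $a:=4q\lceil4\alpha^{-4}\log n\rceil+1$. If $a\le\alpha n$ and $\delta(\bG)\ge(1/2+\alpha)n$, then there is a path $v_1\ldots v_a$ with $v_iv_{i+1}\in G_i$ for all $i<a$, such that every task is served by at least $q$ positions $s\in\{4,8,\ldots,a-1\}$.
\end{lemma}

The second lemma orders all the vertices so that only a few edges at either end can have the wrong colour.

\begin{lemma}[Almost spanning path]\label{lem:path}
Let $\eps>0$ and let $k$ be an integer with $2\eps^{-2}\log n\le k\le n/2$. If $\delta(\bG)\ge(1/2+\eps)n$, then $V$ has an ordering $v_1,\ldots,v_n$ with $v_iv_{i+1}\in G_i$ whenever $k\le i\le n-k$.
\end{lemma}

We will start the cycle with the absorbing path, order the other vertices by Lemma~\ref{lem:path}, and correct each wrong edge by one exchange.

\section{Proof of main result}\label{sec:main}

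\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha:=n^{-1/8}$, $k:=\lceil8\alpha^{-2}\log n\rceil$ and $q:=2k$, and let $a$ be as in Lemma~\ref{lem:absorb}. Then $a=O(n^{3/4}\log^2n)$, so for large $n$ we have $a\le\alpha n/2$ and $2k\le n-a$. Take the path $P=v_1\ldots v_a$ given by Lemma~\ref{lem:absorb}.

On $V':=V\sm V(P)$, every $G_i$ induces a graph of minimum degree at least $(1/2+\alpha/2)|V'|$. Apply Lemma~\ref{lem:path} to $(G_{a+1}[V'],\ldots,G_n[V'])$ with $\eps=\alpha/2$. This gives an ordering $v_{a+1},\ldots,v_n$ of $V'$ with $v_iv_{i+1}\in G_i$ for $a+k\le i\le n-k$. Call $i\in[n]$ \emph{faulty} if $v_iv_{i+1}\notin G_i$. At most $q=2k$ indices are faulty, and all of them are at least $a$.

While there is a faulty index $i$, do the following. Choose $t\in\{a+1,\ldots,n\}$ with $i\in\{t-1,t\}$, and let $x,y,z$ be the vertices currently in positions $t-1,t,t+1$. Choose a position $s\in\{4,8,\ldots,a-1\}$ of the original path $P$ which serves $(t,x,y,z)$ and has not been chosen before. Exchange the vertices in positions $s$ and $t$.

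Earlier exchanges altered only positions beyond $a$ and multiples of $4$ other than $s$. So, just before this exchange, positions $s-1,s,s+1$ still hold their original vertices. Positions $s$ and $t$ are not cyclically adjacent, so the exchange changes only the edges with indices $s-1,s,t-1,t$, and by~\eqref{eq:serve} none of these indices is faulty afterwards. Thus each exchange removes a faulty index and creates none. In particular, fewer than $q$ exchanges precede any step, so a suitable $s$ always exists. The process ends with the required ordering.
\end{proof}

\section{Absorption}\label{sec:absorption}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Choose $v_1$ arbitrarily. We add four vertices at a time. Suppose that $v_1\ldots v_{s-3}$ has been built, where $s\in\{4,8,\ldots,a-1\}$. A \emph{block} is a quadruple $(v_{s-2},v_{s-1},v_s,v_{s+1})$ of distinct new vertices with $v_iv_{i+1}\in G_i$ for $s-3\le i\le s$. There are at most $n^4$ blocks.

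Given a task $(t,x,y,z)$, we obtain a block for which $s$ serves this task by choosing distinct new vertices in the following order:
\begin{align*}
v_s&\in N_{t-1}(x)\cap N_t(z),\\
v_{s-1}&\in N_{s-1}(v_s)\cap N_{s-1}(y),\\
v_{s+1}&\in N_s(v_s)\cap N_s(y),\\
v_{s-2}&\in N_{s-3}(v_{s-3})\cap N_{s-2}(v_{s-1}).
\end{align*}
Each intersection has at least $2\alpha n$ vertices, of which fewer than $a\le\alpha n$ have been used. So every task is served by at least $\alpha^4n^4$ blocks. By averaging, for any set $T$ of tasks there is a block which serves at least $\alpha^4|T|$ of them.

Add $\ell:=\lceil4\alpha^{-4}\log n\rceil$ blocks in turn, each time taking $T$ to be the set of tasks that these blocks have not yet served. At most $n^4(1-\alpha^4)^\ell<1$ tasks remain, so every task has been served. Performing $q$ such rounds, each starting afresh with all $n^4$ tasks, gives the required path on $4q\ell+1=a$ vertices.
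\end{proof}

\section{Almost spanning path}\label{sec:path}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
For $S\subseteq V$ of size $i\ge k$, let $R(S)$ be the set of last vertices of those orderings $v_1,\ldots,v_i$ of $S$ in which $v_jv_{j+1}\in G_j$ for all $k\le j<i$. It suffices to find a set $S$ of size $n-k+1$ with $R(S)\ne\emptyset$, since the remaining vertices may then be appended in any order.

Let $x_1,\ldots,x_n$ be a uniformly random ordering of $V$, and put
\[
S_i:=\{x_1,\ldots,x_i\},\qquad p_i:=\Prob\bigl(x_i\in R(S_i)\bigr).
\]
Sets of size $k$ may be ordered arbitrarily, so $p_k=1$. We will show that $p_{n-k+1}>0$.

Fix $i$ with $k\le i\le n-k$. Call a set $S$ of size $i$ \emph{typical} if, in $G_i$, every vertex of $V$ is adjacent to more than half of $S$ and to more than half of $V\sm S$. By Lemma~\ref{lem:hoeffding} and a union bound, $S_i$ fails to be typical with probability at most $2ne^{-2\eps^2k}\le2n^{-3}$.

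Let $S$ be typical, and let $Q(S)$ be the set of vertices outside $S$ with a $G_i$-neighbour in $R(S)$. Then
\begin{equation}\label{eq:expand}
\frac{|Q(S)|}{n-i}\ge\frac{|R(S)|}{i}.
\end{equation}
This is clear if $R(S)$ is empty. If $0<|R(S)|\le i/2$, then any one vertex of $R(S)$ already has more than $(n-i)/2$ neighbours outside $S$. If $|R(S)|>i/2$, then every vertex has a neighbour in $R(S)$, so $Q(S)=V\sm S$.

Every $w\in Q(S)$ lies in $R(S\cup\{w\})$, because we can append $w$ to an ordering of $S$ which witnesses that its neighbour lies in $R(S)$. Moreover, given $S_i=S$, the vertex $x_i$ is uniform on $S$ and $x_{i+1}$ is uniform on $V\sm S$. Hence~\eqref{eq:expand} gives
\[
\Prob\bigl(x_{i+1}\in R(S_{i+1})\mid S_i=S\bigr)\ge\frac{|Q(S)|}{n-i}\ge\frac{|R(S)|}{i}=\Prob\bigl(x_i\in R(S_i)\mid S_i=S\bigr).
\]
Averaging over $S$, and allowing for the sets which are not typical, we get $p_{i+1}\ge p_i-2n^{-3}$. Summing over $k\le i\le n-k$ yields $p_{n-k+1}\ge1-2n^{-2}>0$.
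\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{The error term}

We have not optimised the exponent $7/8$. Some error term is necessary: a construction of Gupta, Hamann, Parczyk and Sgueglia, reported in~\cite[Section 1.4]{bmps}, shows that $\delta(\bG)\ge n/2$ is not enough for even $n$. Our argument does not decide whether $n/2+1$ suffices, a question raised in~\cite{bmps}.

\subsection{Extensions}

The proof never reverses an edge, so Theorem~\ref{thm:main} also holds for digraphs $G_1,\ldots,G_n$ whose in- and out-degrees are all at least $n/2+n^{7/8}$, with $uv$ denoting an arc from $u$ to $v$. In Section~\ref{sec:absorption}, read $N_i(u)$ as an out-neighbourhood when $u$ is to precede the vertex being chosen, and as an in-neighbourhood when $u$ is to follow it. In Section~\ref{sec:path}, use in-neighbours in $S$ and out-neighbours in $V\sm S$. Taking each $G_i$ to be a fixed digraph or its reverse then gives every orientation of a Hamilton cycle. This recovers a theorem of H\"aggkvist and Thomason~\cite{ht}, with $n^{7/8}$ in place of their smaller error term $n^{5/6}$.

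\end{document}
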